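\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[A short proof of the threshold dichotomy]
{A short proof of the threshold dichotomy for the 3$d$ radial NLS with combined nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial $H^1(\R^3)$ solutions of
\[
(i\partial_t+\Delta)u=|u|^2u-|u|^4u.
\]
Ardila, Murphy, and Zheng proved a scattering/blowup dichotomy for solutions whose energy equals that of the quintic ground state. We give a short proof of their theorem, which covers all lower energies at the same time. A monotone Morawetz quantity reduces scattering to the Kenig--Merle theorem for the quintic equation, with no profile decomposition or modulation analysis. Blowup follows from a Sturm comparison, which also bounds the lifespan in terms of the mass.
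\end{abstract}

\maketitle

\section{Introduction}

This note concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
(i\partial_t+\Delta)u=|u|^2u-|u|^4u,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\end{equation}
whose flow preserves the \emph{energy} and the \emph{mass},
\[
E(u)=\int_{\R^3}\bigl(\tfrac12|\nabla u|^2+\tfrac14|u|^4-\tfrac16|u|^6\bigr)\,dx,
\qquad M(u)=\tfrac12\int_{\R^3}|u|^2\,dx.
\]
Deleting the cubic term leaves the focusing energy-critical equation
\begin{equation}\label{QNLS}
(i\partial_t+\Delta)v=-|v|^4v,\qtq{with energy}
E^c(v)=\int_{\R^3}\bigl(\tfrac12|\nabla v|^2-\tfrac16|v|^6\bigr)\,dx.
\end{equation}
Its \emph{ground state} is the stationary solution $W(x)=(1+\frac13|x|^2)^{-1/2}$. Strictly below the energy of $W$, Kenig and Merle obtained the following bound.

\begin{theorem}[Quintic NLS below the threshold, {\cite[Corollary~5.14]{KM}}]\label{T:KM}
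For each $c>0$ there is $L(c)<\infty$ with the following property. If $v_0\in\dot H^1(\R^3)$ is radial and
\[
E^c(v_0)\le E^c(W)-c,\qquad \|\nabla v_0\|_{L^2}<\|\nabla W\|_{L^2},
\]
then the solution $v$ of \eqref{QNLS} with data $v_0$ is global and $\|v\|_{L^{10}_{t,x}(\R\times\R^3)}\le L(c)$.
\end{theorem}

For \eqref{NLS}, Miao, Xu, and Zhao \cite{MXZ} proved that radial solutions with $E(u_0)<E^c(W)$ either scatter or blow up, and Xu and Zhao \cite{XZ} later simplified the scattering half. Ardila, Murphy, and Zheng \cite{AMZ} then settled the threshold case $E(u_0)=E^c(W)$. Our purpose is to give a short proof of the result of \cite{AMZ}. The argument makes no distinction between the two energy ranges, so we state them together.

\begin{theorem}[Dynamics at and below the threshold]\label{T:main}
Let $u$ be the maximal-lifespan solution of \eqref{NLS} with radial data $u_0\in H^1(\R^3)$, and assume that $E(u_0)\le E^c(W)$.
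\begin{enumerate}[label=\rm{(\roman*)}]
\item If $\|\nabla u_0\|_{L^2}<\|\nabla W\|_{L^2}$, then $u$ is global, belongs to $L^{10}_{t,x}(\R\times\R^3)$, and scatters: there are $u_\pm\in H^1$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
\]
\item If $\|\nabla u_0\|_{L^2}>\|\nabla W\|_{L^2}$, then $u$ blows up in finite time both forward and backward. The length of its lifespan is bounded by a constant depending only on $M(u_0)$.
\end{enumerate}
\end{theorem}

The difficulty at the threshold is that $u(t)$ might approach the rescalings of $W$, where the virial identity loses coercivity and the bound in Theorem~\ref{T:KM} degenerates (see \cite{DM2}). In \cite{AMZ} this is excluded by constructing a solution that is compact modulo scaling, modulating it around $W$, and controlling its scale. That proof relies on Theorem~\ref{T:KM}, on the sub-threshold theorem of \cite{MXZ,XZ}, and on the classification of threshold solutions of \eqref{QNLS} by Duyckaerts and Merle \cite{DM}. The recent work \cite{AMMZ} on a four-dimensional analogue also proceeds by compactness and modulation. Of these ingredients we keep only Theorem~\ref{T:KM}. Apart from it, we quote the Strichartz estimates, the local theory, the virial identity, and the sharp Sobolev inequality.

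We now describe the proof and the sources of its ideas.

For blowup (Section~\ref{S:blowup}), let $\delta(t)=\|\nabla u(t)\|_{L^2}^2-\|\nabla W\|_{L^2}^2$. When $\delta$ is bounded, the Sobolev inequality alone gives $\|u\|_{L^4}^2\lesssim\delta$. In \cite{AMZ} this estimate is derived from the modulation analysis. It controls the errors in the localized virial identity of Ogawa and Tsutsumi \cite{OT} and yields $V''\lesssim-\delta$ for a truncated variance $V$, an inequality also used in \cite{DM,AMZ}. The same estimate gives $0\le V\lesssim\delta$. Hence $V''+\omega^2V<0$ for some $\omega>0$, and this cannot persist for time $\pi/\omega$.

For scattering, we first prove a Morawetz estimate of Lin--Strauss type \cite{LS} (Section~\ref{S:morawetz}). We use the multiplier $x\chi$, with $\chi$ a rescaling of $(1+|x|)^{-1}$, and write the identity in terms of $\chi u$. This device comes from the one-pass theorem of Nakanishi and Schlag \cite{NS}; related virial/Morawetz estimates appear in \cite{OT,DoMu,GN,XZ}. Our observation is that for \eqref{NLS} the defocusing term absorbs the whole localization error, pointwise. The Morawetz quantity is therefore monotone, with no need for a gap between $\|\nabla u(t)\|_{L^2}$ and $\|\nabla W\|_{L^2}$. As a result, $u$ lies in $L^8_tL^4_x$ and scatters in $L^2$ away from the origin.

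In Section~\ref{S:scattering} we find an energy gap at late times. If $\|u(t)\|_{L^4}$ does not tend to zero, the term $\frac14\|u\|_{L^4}^4$ in the energy supplies one. If it does, then all of the mass is radiated. The radiation carries positive kinetic energy, so what remains lies strictly below the threshold. In both cases Theorem~\ref{T:KM} applies, and the $L^8_tL^4_x$ bound makes the cubic term a small perturbation. Splitting off the radiation is in the spirit of \cite{Tao}, and the perturbative treatment of the cubic term follows \cite{Zhang,TVZ,XZ}.

\subsection*{Notation}
We write $r=|x|$, and primes on radial weights denote derivatives in $r$. Integrals in $x$ are over $\R^3$ unless a region is shown, and $\|\cdot\|_p$ is the norm of $L^p(\R^3)$. The notation $A\lesssim B$ means $A\le CB$. From Section~\ref{S:blowup} on, $C$ may depend on $M(u_0)$. Finally,
\[
K:=\|\nabla W\|_2^2,\qquad \delta(f):=\bigl|\|\nabla f\|_2^2-K\bigr|.
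\]

\section{Preliminaries}\label{S:prelim}

For a time interval $J$, put
\[
S(J)=(L^4_tL^3_x\cap L^{10}_tL^{30/13}_x)(J\times\R^3),\qquad N(J)=L^2_tL^{6/5}_x(J\times\R^3).
\]
The Strichartz estimates \cite{KT} give, for $t_0\in J$,
\begin{equation}\label{Str}
\|f\|_{L^\infty_tL^2_x(J\times\R^3)}+\|f\|_{S(J)}\lesssim\|f(t_0)\|_2+\|(i\partial_t+\Delta)f\|_{N(J)}.
\end{equation}
By H\"older's inequality and Sobolev embedding, on any time interval,
\begin{equation}\label{Hol}
\begin{gathered}
\||p|^2f\|_N\le\|p\|_{L^8_tL^4_x}^2\|f\|_S,\qquad \|f\|_{L^{10}_{t,x}}\lesssim\|\nabla f\|_S,\\
\|q_1q_2q_3q_4f\|_N\le\|f\|_S\prod_{j=1}^4\|q_j\|_{L^{10}_{t,x}}.
\end{gathered}
\end{equation}
Radial functions $f\in H^1$ satisfy the Strauss inequalities
\begin{equation}\label{Rad}
r|f(r)|^2\le\tfrac1{4\pi}\|\nabla f\|_2^2,\qquad r^2|f(r)|^2\le\tfrac1{2\pi}\|f\|_2\|\nabla f\|_2.
\end{equation}
These follow by applying Cauchy--Schwarz to $|f(r)|\le\int_r^\infty|f'|\,ds$ and to $|f(r)|^2\le2\int_r^\infty|f||f'|\,ds$.

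\subsection{Variational analysis}
One has $\|W\|_6^6=K$, so that $E^c(W)=K/3$. The sharp Sobolev inequality \cite{Aubin,Talenti} reads
\begin{equation}\label{Sob}
\|f\|_6^6\le K^{-2}\|\nabla f\|_2^6.
\end{equation}

\begin{lemma}\label{L:var}
If $f\in H^1$ and $E(f)\le E^c(W)$, then $\delta(f)>0$ and
\begin{equation}\label{L4}
\|f\|_4^4\le\tfrac{2}{3K^2}\bigl(\|\nabla f\|_2^2+2K\bigr)\delta(f)^2.
\end{equation}
Consequently, along a solution $u\in C_tH^1_x$ of \eqref{NLS} with $E(u)\le E^c(W)$, the sign of $\|\nabla u(t)\|_2^2-K$ does not change.
\end{lemma}

\begin{proof}
With $A=\|\nabla f\|_2^2$, inequality \eqref{Sob} gives
\[
\tfrac14\|f\|_4^4\le\frac K3-\frac A2+\frac{A^3}{6K^2}=\frac{(A-K)^2(A+2K)}{6K^2}.
\]
This is \eqref{L4}. If $A=K$, it forces $f=0$, which is absurd. The last assertion follows by continuity.
\end{proof}

\subsection{Virial identities}
For a solution $u$ of \eqref{NLS} and a real weight $w$, set
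\[
I_w(t)=2\IM\int\bar u\,\nabla u\cdot\nabla w\,dx.
\]

\begin{lemma}\label{L:virial}
Suppose that $u$ and $w$ are radial and $\nabla w\in W^{2,\infty}(\R^3)$. Then
\begin{equation}\label{Vir}
\tfrac{d}{dt}I_w=\int\Bigl[4w''|\partial_ru|^2+\nabla\Delta w\cdot\nabla|u|^2+\Delta w\bigl(|u|^4-\tfrac43|u|^6\bigr)\Bigr]dx.
\end{equation}
If $w\in C_c^\infty$, then also $\frac{d}{dt}\int w|u|^2\,dx=I_w$.
\end{lemma}

\begin{proof}
For $w\in C_c^\infty$ these are the usual localized virial identities; see \cite[Lemma~2.5]{MXZ}. A general $w$ grows at most linearly. Truncating and mollifying it, we obtain radial $w_n\in C_c^\infty$ whose derivatives of orders one to three are uniformly bounded and converge almost everywhere to those of $w$. Since $u\in C_tH^1_x$, dominated convergence applies to the time-integrated form of \eqref{Vir}.
\end{proof}

\subsection{Well-posedness and stability}
The following local theory can be found in \cite[Section~3]{TVZ}.

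\begin{proposition}\label{P:LWP}
Each $u_0\in H^1$ generates a unique maximal solution $u\in C((T_-,T_+);H^1)$ of \eqref{NLS} such that $u,\nabla u\in S(J)$ for all compact $J\subset(T_-,T_+)$. It conserves $E$ and $M$, and it is radial if $u_0$ is.
\end{proposition}

Likewise, solutions $v\in C_t\dot H^1_x$ of \eqref{QNLS} satisfy $\nabla v\in S(J)$ on compact intervals \cite[Section~2]{KM}. The next two lemmas are standard consequences of \eqref{Str} and \eqref{Hol} (compare \cite{KM,TVZ}). We prove them in the form we need.

\begin{lemma}\label{L:linear}
Let $J=[t_0,T)$ with $T\le\infty$. Suppose that $f\in C(J;L^2)$ lies in $S$ on compact subintervals of $J$, and that on $J\times\R^3$,
\[
|(i\partial_t+\Delta)f|\le(|p|^2+|q|^4)|f|+|g|,
\]
where $\|f(t_0)\|_2+\|p\|_{L^8_tL^4_x}+\|q\|_{L^{10}_{t,x}}+\|g\|_{N}\le A$. Then $\|f\|_{S(J)}\le C(A)$, and $e^{-it\Delta}f(t)$ converges in $L^2$ as $t\to T$.
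\end{lemma}

\begin{proof}
Divide $J$ into $C(A)$ intervals $[t_k,t_{k+1})$ on which the norms of $p$ and $q$ are below a small absolute constant. On $[t_k,t]$ with $t<t_{k+1}$, \eqref{Str} and \eqref{Hol} give
\[
\|f\|_{L^\infty_tL^2_x}+\|f\|_S\le C(\|f(t_k)\|_2+A)+\tfrac12\|f\|_S.
\]
Absorbing the last term and iterating in $k$ proves the bound. Hence $(i\partial_t+\Delta)f\in N(J)$, and Duhamel's formula with \eqref{Str} shows that $e^{-it\Delta}f(t)$ is Cauchy in $L^2$ as $t\to T$.
\end{proof}

\begin{lemma}[Stability]\label{L:stab}
For each $L>0$ there is $\eps>0$ with the following property. Let $u$ solve \eqref{NLS} and $v$ solve \eqref{QNLS} on $J=[t_0,T)$, where $T\le\infty$. If $\|\nabla v\|_{S(J)}\le L$ and
\[
\|u\|_{L^8_tL^4_x(J\times\R^3)}^2+\bigl\|\nabla e^{i(t-t_0)\Delta}[u(t_0)-v(t_0)]\bigr\|_{S(J)}\le\eps,
\]
then $\nabla u\in S(J)$.
\end{lemma}

\begin{proof}
Put $h=u-v$ and $G=(i\partial_t+\Delta)h=|u|^2u-|u|^4u+|v|^4v$. Then
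\[
|\nabla G|\lesssim|u|^2(|\nabla v|+|\nabla h|)+(|v|+|h|)^4|\nabla h|+(|v|+|h|)^3|h||\nabla v|.
\]
The function $y(t)=\eps+\|\nabla G\|_{N([t_0,t])}$ is continuous and nondecreasing on $J$. By Duhamel's formula and \eqref{Str}, $\|\nabla h\|_{S([t_0,t])}\lesssim y(t)$.

Let $\gamma\in(0,1)$, and divide $J$ into $m=m(L,\gamma)$ intervals $[t_k,t_{k+1})$ on which $\|\nabla v\|_S\le\gamma$. If $t\in[t_k,t_{k+1})$ and $y(t)\le\gamma$, then \eqref{Hol} and $\eps\le y(t)$ yield
\[
y(t)\le y(t_k)+C\eps\gamma+C\gamma^4y(t)\le y(t_k)+2C\gamma\,y(t),
\]
with $C$ absolute. Fix $\gamma$ so that $2C\gamma\le\frac12$; then $y(t)\le2y(t_k)$. Finally, choose $\eps<2^{-m}\gamma$. Since $y(t_0)=\eps$, continuity gives $y\le2^m\eps$ throughout $J$. Thus $\nabla h\in S(J)$, and so $\nabla u\in S(J)$.
\end{proof}

\section{Blowup}\label{S:blowup}

In this section $u$ satisfies the hypotheses of Theorem~\ref{T:main}(ii). By Lemma~\ref{L:var}, $\delta(t):=\|\nabla u(t)\|_2^2-K$ is positive on $(T_-,T_+)$.

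\begin{lemma}\label{L:errors}
For all $R\ge1$ and $t\in(T_-,T_+)$,
\[
\int_{r\le5R}|u|^2\,dx\lesssim R^{3/2}\delta(t)\qtq{and}\int_{r\ge R}|u|^6\,dx\lesssim R^{-2}\delta(t).
\]
\end{lemma}

\begin{proof}
Suppose that $\delta(t)\le K$. Then $\|u\|_4^2\lesssim\delta(t)$ by \eqref{L4}, and the first bound follows from H\"older's inequality. By \eqref{Rad}, $|u|^2\lesssim R^{-2}$ for $r\ge R$, so the second integral is $\lesssim R^{-2}\|u\|_4^4\lesssim R^{-2}\delta(t)$.

Suppose instead that $\delta(t)>K$. Then the first bound follows from conservation of mass. By \eqref{Rad}, $|u|^4\lesssim R^{-4}\|\nabla u\|_2^2\le2R^{-4}\delta(t)$ for $r\ge R$, and conservation of mass gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
Fix an even function $\phi\ge0$ in $C_c^\infty(\R)$, supported in $[-5,5]$, with $\phi''\le2$ everywhere and $\phi''=2$ on $[-1,1]$. For example, mollify $s\mapsto\min\{|s|,(4-|s|)_+\}^2$. Let
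\[
w(x)=R^2\phi(r/R),\qquad V(t)=\int w|u(t)|^2\,dx\ge0.
\]
Then $w''\le2$ and $w'\le2r$, so $\Delta w\le6$, with equality for $r\le R$. Also $|\Delta w|\lesssim1$ and $|\Delta\Delta w|\lesssim R^{-2}$. Lemma~\ref{L:virial} therefore gives
\[
V''\le8\|\nabla u\|_2^2+6\|u\|_4^4-8\|u\|_6^6+C\int_{r\ge R}|u|^6\,dx+CR^{-2}\int_{r\le5R}|u|^2\,dx.
\]
The first three terms add up to
\[
48E(u)-16\|\nabla u\|_2^2-6\|u\|_4^4\le-16\delta(t).
\]
By Lemma~\ref{L:errors}, the other two are $\lesssim R^{-1/2}\delta(t)$. We may thus fix $R=R(M(u_0))$ so that $V''\le-8\delta$. The same lemma gives $V\lesssim R^{7/2}\delta$. Hence, for some $\omega=\omega(M(u_0))>0$,
\[
V''+\omega^2V\le-4\delta<0\qtq{on}(T_-,T_+).
\]
If the lifespan contained an interval $[a,a+\pi/\omega]$, two integrations by parts would give
\[
0>\int_a^{a+\pi/\omega}(V''+\omega^2V)\sin\bigl(\omega(t-a)\bigr)\,dt=\omega\bigl[V(a)+V(a+\tfrac\pi\omega)\bigr]\ge0.
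\]
Therefore $T_+-T_-\le\pi/\omega$.
\end{proof}

\section{A monotone Morawetz quantity}\label{S:morawetz}

From now on $u$ satisfies the hypotheses of Theorem~\ref{T:main}(i), and we work on $[0,T_+)$. By Lemma~\ref{L:var},
\begin{equation}\label{Trap}
\|\nabla u(t)\|_2^2<K\qtq{for all}t\in[0,T_+).
\end{equation}
In particular, $u$ is bounded in $H^1$, and $|I_w(t)|\lesssim\|\nabla w\|_\infty$ for every weight $w$. Define
\[
\chi(r)=\frac{K}{K+r},\qtq{so that}\chi'=-\frac{\chi^2}{K}\qtq{and}1-\chi=\frac{r\chi}{K}.
\]

\begin{proposition}\label{P:morawetz}
We have
\begin{equation}\label{Mor}
\int_0^{T_+}\!\!\int\bigl(\chi^4|u|^2+\chi|u|^4\bigr)\,dx\,dt\lesssim1.
\end{equation}
\end{proposition}

\begin{proof}
Choose the radial weight $w$ with $\nabla w=x\chi$. This vector field belongs to $W^{2,\infty}$, and
\[
w''=\chi^2,\qquad \Delta w=\chi^2+2\chi=3\chi^2+\tfrac2Kr\chi^2.
\]
Expanding $|\partial_r(\chi u)|^2$, we write the quadratic terms in \eqref{Vir} as
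\begin{align*}
4\chi^2|\partial_ru|^2+2(\chi+1)\chi'\partial_r|u|^2
&=4|\nabla(\chi u)|^2-4(\chi')^2|u|^2+2(1-\chi)\chi'\partial_r|u|^2\\
&=4|\nabla(\chi u)|^2-\tfrac4{K^2}\chi^4|u|^2-\tfrac2{K^2}\chi^3x\cdot\nabla|u|^2.
\end{align*}
Since $\nabla\cdot(x\chi^3)=3\chi^4$, an integration by parts turns \eqref{Vir} into
\begin{equation}\label{Key}
\begin{aligned}
\tfrac d{dt}I_w={}&\int\bigl(\tfrac2{K^2}\chi^4|u|^2+2\chi|u|^4\bigr)\,dx\\
&+4\int\bigl(|\nabla(\chi u)|^2-\chi^2|u|^6\bigr)\,dx
+\int\chi^2|u|^4\bigl(1-\tfrac8{3K}r|u|^2\bigr)\,dx.
\end{aligned}
\end{equation}
Both integrals on the second line are nonnegative. Indeed, H\"older's inequality, \eqref{Sob}, and \eqref{Trap} give
\[
\int\chi^2|u|^6\,dx\le\|u\|_6^4\|\chi u\|_6^2\le K^{-2}\|\nabla u\|_2^4\|\nabla(\chi u)\|_2^2\le\|\nabla(\chi u)\|_2^2,
\]
while \eqref{Rad} and \eqref{Trap} give $\frac8{3K}r|u|^2\le\frac2{3\pi}<1$. As $|\nabla w|\le K$, the function $I_w$ is bounded. Integrating \eqref{Key} in time proves \eqref{Mor}.
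\end{proof}

\begin{corollary}\label{C:L8L4}
The solution $u$ belongs to $L^8_tL^4_x([0,T_+)\times\R^3)$.
\end{corollary}

\begin{proof}
By \eqref{Rad} and \eqref{Trap}, $\int\chi^{-1}|u|^4\,dx\le\|u\|_4^4+\frac1{4\pi}\|u\|_2^2\lesssim1$. Hence, by Cauchy--Schwarz,
\[
\|u\|_4^8\le\int\chi|u|^4\,dx\int\chi^{-1}|u|^4\,dx\lesssim\int\chi|u|^4\,dx,
\]
and we apply \eqref{Mor}.
\end{proof}

Next, fix a smooth nondecreasing function $\eta(r)$ that equals $0$ for $r\le1$ and $1$ for $r\ge2$. By \eqref{Rad}, $|u|\lesssim1$ on the support of $\eta$.

\begin{corollary}\label{C:exterior}
As $t\to T_+$, the function $e^{-it\Delta}[\eta u(t)]$ converges in $L^2$.
\end{corollary}

\begin{proof}
Apply \eqref{Vir} with $w'=\eta$. The function $\Delta w=\eta'+2\eta/r$ vanishes for $r\le1$ and is $O(\chi)$. Since $1/r$ is harmonic, $\Delta\Delta w$ is supported in $\{1\le r\le2\}$. Using $|u|^6\lesssim|u|^4$ for $r\ge1$, we find
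\[
4\int\eta'|\partial_ru|^2\,dx\le\tfrac d{dt}I_w+C\int\bigl(\chi^4|u|^2+\chi|u|^4\bigr)\,dx.
\]
Because $I_w$ is bounded, \eqref{Mor} shows that the left side is integrable on $[0,T_+)$. It follows from this and \eqref{Mor} that
\[
g:=2\eta'\partial_ru+(\Delta\eta)u
\]
lies in $L^2_{t,x}([0,T_+)\times\R^3)$. As $g$ is supported in $\{r\le2\}$, it also lies in $N([0,T_+))$. Now $f=\eta u$ satisfies
\[
|(i\partial_t+\Delta)f|=\bigl|(|u|^2-|u|^4)f+g\bigr|\le C|u|^2|f|+|g|.
\]
By Corollary~\ref{C:L8L4}, we may apply Lemma~\ref{L:linear} with $p$ a multiple of $u$ and $q=0$.
\end{proof}

\section{Scattering}\label{S:scattering}

We may assume that $u_0\neq0$. We first show that, after removal of a free wave, $u$ satisfies the hypotheses of Theorem~\ref{T:KM} uniformly along a sequence of times.

\begin{lemma}\label{L:gap}
There exist a radial function $\psi\in H^1$, a constant $c>0$, and times $t_n\to T_+$ such that $f_n:=u(t_n)-e^{it_n\Delta}\psi$ satisfies
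\[
E^c(f_n)\le E^c(W)-c\qtq{and}\|\nabla f_n\|_2^2<K\qtq{for all}n.
\]
\end{lemma}

\begin{proof}
Recall that
\begin{equation}\label{Ec}
E^c(u(t))\le E^c(W)-\tfrac14\|u(t)\|_4^4.
\end{equation}
If $\limsup_{t\to T_+}\|u(t)\|_4>0$, then \eqref{Ec} and \eqref{Trap} prove the lemma with $\psi=0$.

Assume therefore that $\|u(t)\|_4\to0$ as $t\to T_+$. By H\"older's inequality, $(1-\eta)u(t)\to0$ in $L^2$. Corollary~\ref{C:exterior} then shows that $e^{-it\Delta}u(t)$ converges in $L^2$ to a radial function $\psi$. By conservation of mass, $\|\psi\|_2=\|u_0\|_2>0$. Since $u$ is bounded in $H^1$, we have $\psi\in H^1$ and $e^{-it\Delta}u(t)\rightharpoonup\psi$ weakly in $H^1$. Consequently,
\begin{equation}\label{Dec}
\|\nabla(u(t)-e^{it\Delta}\psi)\|_2^2=\|\nabla u(t)\|_2^2-\|\nabla\psi\|_2^2+o(1).
\end{equation}

If $T_+$ were finite, $u(t)$ would tend to $e^{iT_+\Delta}\psi\neq0$ in $L^2$ and to $0$ in $L^4$, which is impossible. Thus $T_+=\infty$. The dispersive estimate and the density of Schwartz functions in $H^1$ give $\|e^{it\Delta}\psi\|_6\to0$. Combining this with \eqref{Dec} and \eqref{Ec}, we obtain
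\[
E^c(u(t)-e^{it\Delta}\psi)=E^c(u(t))-\tfrac12\|\nabla\psi\|_2^2+o(1)\le E^c(W)-\tfrac12\|\nabla\psi\|_2^2+o(1).
\]
Take $c=\frac14\|\nabla\psi\|_2^2$, which is positive because $\psi$ is a nonzero element of $H^1$. The energy bound then holds for all large $t$, and so does the gradient bound, by \eqref{Dec} and \eqref{Trap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
Let $\psi$, $t_n$, and $f_n$ be as in Lemma~\ref{L:gap}, and put $J_n=[t_n,T_+)$. Let $v_n$ be the solution of \eqref{QNLS} with $v_n(t_n)=f_n$. By Theorem~\ref{T:KM}, each $v_n$ is global and $\|v_n\|_{L^{10}_{t,x}}\le L(c)$. Since
\[
|(i\partial_t+\Delta)\nabla v_n|\le5|v_n|^4|\nabla v_n|,
\]
Lemma~\ref{L:linear} gives $\|\nabla v_n\|_{S(J_n)}\le L$, with $L$ independent of $n$.

By construction, $e^{i(t-t_n)\Delta}[u(t_n)-v_n(t_n)]=e^{it\Delta}\psi$. All time exponents in $S$ are finite, so Corollary~\ref{C:L8L4} and \eqref{Str} imply
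\[
\|u\|_{L^8_tL^4_x(J_n\times\R^3)}^2+\|\nabla e^{it\Delta}\psi\|_{S(J_n)}\to0\qtq{as}n\to\infty.
\]
For large $n$, Lemma~\ref{L:stab} now yields $\nabla u\in S(J_n)$. By \eqref{Hol} and Proposition~\ref{P:LWP}, we conclude that $u\in L^{10}_{t,x}([0,T_+)\times\R^3)$.

Finally, both $f=u$ and $f=\nabla u$ obey
\[
|(i\partial_t+\Delta)f|\lesssim(|u|^2+|u|^4)|f|.
\]
Lemma~\ref{L:linear}, with $p$ and $q$ multiples of $u$, shows that $u,\nabla u\in S([0,T_+))$ and that $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to T_+$. If $T_+$ were finite, then $u(t)$ would have a limit in $H^1$, and Proposition~\ref{P:LWP} would continue $u$ past $T_+$. Hence $T_+=\infty$ and $u$ scatters forward in time. The same argument applied to $\overline{u(-t)}$ treats negative times.
\end{proof}

\end{document}
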